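\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LG}{\mathfrak g}
\newcommand{\LT}{\mathfrak t}
\newcommand{\J}{\mathbf J}
\newcommand{\der}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cat}{cat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
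\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title{$G$-isotropy and momenta of relative equilibria tangent to spaces
  with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $h$ be a Hamiltonian that is invariant under a compact Lie group
  $G$ and has an equilibrium fixed by $G$. For connected $G$ and generic
  $h$, Sommerfeld proved that every kernel $\ker\der^2(h-\J^\xi)(0)$ with
  linearly independent weights is tangent to a manifold of relative
  equilibria with the same isotropy groups as the kernel. We treat all
  weights, all $h$ and all compact $G$. We construct a single
  $G$-equivariant local symplectomorphism that identifies the relative
  equilibria of $h$ with those of a Hamiltonian in Birkhoff normal form.
  It preserves isotropy groups, momenta and generators, and it is analytic
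  if $h$ is. It follows that linear independence of the weights can be
  replaced by the weaker condition that the generalized kernel is a
  multiplicity free representation of $G_\xi$, and that this condition is
  optimal. Under a properness assumption that holds in Sommerfeld's
  setting, we also determine the momenta of all relative equilibria near
  the equilibrium and bound their number from below at every small
  momentum.
\end{abstract}

\section*{Introduction}
A Hamiltonian system with a continuous symmetry can move along a
one-parameter group of symmetries: a molecule rotates without vibrating,
or a bound state changes only its phase. Such states are the
\emph{relative equilibria}. Near an equilibrium that is fixed by the whole
compact symmetry group $G$, one would like to read them off from the
linearized system, together with their isotropy groups. By the equivariant
Darboux theorem, we may take the equilibrium to be the origin of a
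symplectic $G$-representation $V$ with momentum map $\J$. If $h$ is the
Hamiltonian, then the relative equilibria of the linearized system with
generator $\xi\in\LG$ form the space $\ker\der^2(h-\J^\xi)(0)$.

The generic structure of the set of relative equilibria for free actions
was described by Patrick and Roberts \cite{PR}. Persistence and
bifurcation results at points with continuous isotropy can be found in
\cite{CLOR,MRO}. Montaldi \cite{Montaldi} showed that extremal relative
equilibria persist to nearby momenta. Ortega and Ratiu \cite{OR} gave
Lusternik--Schnirelmann estimates for the number of relative equilibria on
the energy levels near $0$, under definiteness and non-degeneracy
hypotheses.

The most precise description near $0$ that we know of is due to
Sommerfeld. Let $G$ be connected, let $h$ satisfy two genericity
conditions (GC) and (NR'), and let $\xi$ belong to the Lie algebra of a
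maximal torus. If the weights of $\ker\der^2(h-\J^\xi)(0)$ are linearly
independent, then this space is tangent to a manifold of relative
equilibria \cite{thesis}, and the manifold can be parametrized by its
tangent space in such a way that the $G$-isotropy groups are preserved
\cite{Som}. For non-abelian groups, however, kernels with linearly
dependent weights occur for open sets of Hamiltonians, so these manifolds
account for only a part of the relative equilibria.

This article describes all of them, without a genericity assumption. Let
$S$ be the semisimple part of $\der X_h(0)$ and set $V_\xi=\ker(S-\xi)$.
Under (GC), this is the above kernel. Our main result,
Theorem~\ref{thm:main}, provides a $G$-equivariant local symplectomorphism
$\Phi$ of $V$ with $\der\Phi(0)=\id$, and a function $\tilde h$ that is
invariant under $G$ and under the flow of $S$, such that near $0$
\begin{equation*}
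  \{\text{relative equilibria of }h\}
  =\bigcup_{\xi\in\LG}\Phi\bigl(\{G_\xi\text{-relative equilibria of }
  \tilde h|_{V_\xi}\}\bigr).
\end{equation*}
This is an equality of sets and involves no truncation. The map $\Phi$
preserves isotropy groups, momenta and generators. If $h$ is analytic,
then so are $\Phi$ and $\tilde h$, with no arithmetic condition on the
eigenvalues.

We draw three conclusions. First, there is an explicit algebraic cone
$\cP\subset V$, depending only on $S$, that $\Phi$ maps into the set of
relative equilibria. No direction outside $\cP$ persists for all
Hamiltonians with this $S$ (Theorem~\ref{thm:cone}). Second, $V_\xi$ is
tangent to a manifold of relative equilibria for all such Hamiltonians if
and only if it is a multiplicity free representation of $G_\xi$. In that
case $\Phi(V_\xi)$ is such a manifold, with the isotropy groups and
momenta of $V_\xi$ (Theorem~\ref{thm:manifolds}). The main theorem of
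\cite{Som} is a special case. Third, if $\J$ has no non-trivial zero on
$V_\xi$, we obtain a lower bound for the number of relative equilibria in
$\Phi(V_\xi)$ at every small momentum, singular values included
(Theorem~\ref{thm:count}).

The approach has two precedents. For periodic orbits near an equilibrium,
an exact reduction to a circle invariant Hamiltonian is classical, see
Duistermaat \cite{Duistermaat} and Vanderbauwhede and van der Meer
\cite{VvdM}. The idea that a normalization may converge along an invariant
set although it diverges on every neighborhood goes back to Bruno
\cite{Bruno}. Theorems of this kind were proved under small divisor
conditions by Stolovitch \cite{Stolovitch} and by Mart\'in-Vega and
Panazzolo \cite{MVP}, who normalize logarithmic vector fields modulo an
invariant ideal. We normalize modulo a power of a different ideal, the one
that defines the relative equilibria. Small divisors do not appear,
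because the equivariant maps form a finitely generated module over the
invariant functions, and modulo this ideal the Lie derivative is a module
endomorphism. We also use the familiar view of normalization as a Jordan
decomposition of the vector field \cite{Martinet,Zung}, and Moser's
deformation argument \cite{Moser}.

We close with two examples that satisfy (GC) and (NR'). In the first one,
$G=\Sp(4)$, and there is a $38$-dimensional family of relative equilibria
that is disjoint from the $G$-orbits of the manifolds of
\cite{thesis,Som}. The second one illustrates the lower bound.

\section{Preliminaries}

\subsection{Notation for the group action}
Let $G$ be a compact Lie group, not necessarily connected, with Lie
algebra $\LG$, and let $T$ be a maximal torus with Lie algebra $\LT$. We
identify $\LG^*$ with $\LG$ by an invariant inner product. The isotropy
group of a point $x$ is $G_x$, its Lie algebra is $\LG_x$, and $\LG x$ is
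the tangent space of the orbit at $x$. The set of points of $M$ that are
fixed by a subgroup $H$ is $M^H$.

We fix a finite-dimensional symplectic $G$-representation $(V,\omega)$
with an invariant norm. Our conventions are
\begin{equation*}
  \der f=\omega(X_f,\cdot),\qquad \{f_1,f_2\}=X_{f_2}f_1,\qquad
  \J^\xi(x)=\langle\J(x),\xi\rangle=\tfrac12\omega(\xi x,x).
\end{equation*}
The $\omega$-orthogonal complement of a subspace $W$ is $W^\omega$. Linear
maps of $V$ are also regarded as vector fields, so that $Sf$ is the
function $x\mapsto\der f(x)Sx$.

A symplectic $T$-representation is a sum
$\bigoplus_{j=1}^l\C_{\alpha_j}$, where $\eta\in\LT$ acts on $\C_\alpha$
by $2\pi\I\alpha(\eta)$ and the momentum is
$\pi\sum_j\abs{x_j}^2\alpha_j$. The $\alpha_j\in\LT^*$, listed with
multiplicity, are its \emph{weights}.

The word \emph{smooth} may be read throughout as $C^\infty$, or throughout
as real analytic. The proofs are the same in both cases. Local
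diffeomorphisms are defined near $0$ and fix $0$.

\subsection{Facts from invariant theory}
Let $R$ be the ring of germs at $0$ of smooth $G$-invariant functions
$V\to\C$. It is a local ring with maximal ideal
$\mathfrak m=\{f:f(0)=0\}$. For a finite-dimensional complex
$G$-representation $W$ and $\kappa\in\{0,1\}$, let $\Omega^\kappa(W)$ be
the $R$-module of germs of smooth equivariant $\kappa$-forms on $V$ with
values in $W$. We write $\Omega^\kappa=\Omega^\kappa(\C)$, so
$\Omega^0=R$.

The algebra of real invariant polynomials has finitely many homogeneous
generators $p_1,\dots,p_r$ of positive degree, and $p=(p_1,\dots,p_r)$
separates the $G$-orbits. The following theorem is due to Schwarz
\cite{Schwarz} and Po\'enaru \cite{Poenaru}; for the analytic case see
Luna \cite{Luna}.

\begin{theorem}\label{thm:schwarz}
  Every element of $R$ has the form $F(p)$ with a smooth germ $F$ at
  $0\in\R^r$. The module $\Omega^\kappa(W)$ is generated by finitely many
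  forms with polynomial coefficients.
\end{theorem}

\subsection{The ideal of relative equilibria}
Let $X$ be a smooth $G$-equivariant vector field near $0$. A point $x$ is
a \emph{relative equilibrium} with \emph{generator} $\eta\in\LG$ if
$X(x)=\eta x$. The relative equilibria of an invariant function $f$ are
those of $X_f$.

\begin{definition}
  $I_X\subset R$ is the ideal generated by the functions $q_i:=Xp_i$.
\end{definition}

Theorem~\ref{thm:schwarz} and the chain rule give
\begin{equation}\label{eq:XR}
  X(R)\subset I_X.
\end{equation}
Hence $I_X$ does not depend on the choice of $p$, and
$I_{\phi^*X}=\phi^*I_X$ for every equivariant local diffeomorphism $\phi$.

\begin{lemma}\label{lem:zeroset}
  Near $0$, the relative equilibria of $X$ are the zeros of
  $q=(q_1,\dots,q_r)$. If $X$ is polynomial, this holds on all of $V$.
\end{lemma}
\begin{proof}
  If $X(x)\in\LG x$, then $q(x)=0$ since $p$ is invariant. By
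  \eqref{eq:XR}, we have $Xq=Bq$ near $0$ for a smooth matrix $B$, which
  can be chosen polynomial if $X$ is. So if $q(x)=0$, then $q$ vanishes
  along the trajectory of $x$. Thus $p$ is constant on this trajectory,
  which therefore lies in $Gx$.
\end{proof}

\subsection{Relative equilibria of the linear system}\label{sec:linear}
Let $h$ be a real smooth $G$-invariant function near $0$ with
$\der h(0)=0$. Put $A=\der X_h(0)$ and let $S$ be the semisimple part of
$A$. Then $S$ commutes with $G$ and is the Hamiltonian vector field of
$h_S(x)=\frac12\omega(Sx,x)$. We set
\begin{equation*}
  V_\xi:=\ker(S-\xi)\quad(\xi\in\LG),\qquad
  \cC:=\bigcup_{\xi\in\LG}V_\xi=G\cdot\bigcup_{\xi\in\LT}V_\xi .
\end{equation*}
Thus $\cC$ is the cone of relative equilibria of $S$.

\begin{lemma}\label{lem:linear}
  Let $\xi\in\LG$.
  \begin{enumerate}
  \item $V_\xi$ is the generalized kernel of $A-\xi$. It is a
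    $G_\xi$-invariant symplectic subspace with $V_\xi^\omega=\im(S-\xi)$.
    If $A$ is semisimple on its center space, then
    $V_\xi=\ker\der^2(h-\J^\xi)(0)$.
  \item If $x\in V_\xi$, then $\LG x\cap V_\xi=\LG_\xi x$ and
    $[\xi,\J(x)]=0$.
  \item If $f$ is $G$-invariant and $Sf=0$, then $X_f$ is tangent to
    $V_\xi$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The map $\xi$ is semisimple and commutes with $A$, so $S-\xi$ is the
  semisimple part of $A-\xi$. In particular $V=V_\xi\oplus\im(S-\xi)$, and
  the summands are $\omega$-orthogonal because $S-\xi$ is infinitesimally
  symplectic. The eigenvalues of $\xi$ are imaginary, so $V_\xi$ lies in
  the center space. Finally, $\ker\der^2(h-\J^\xi)(0)=\ker(A-\xi)$.

  (b) We have $(S-\xi)\eta x=-[\xi,\eta]x$. Thus $\eta\mapsto\eta x$ maps
  the two summands of $\LG=\LG_\xi\oplus\im\ad_\xi$ into $V_\xi$ and
  $\im(S-\xi)$ respectively. This gives the first claim. By equivariance
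  and Noether's theorem, $[\xi,\J(x)]=\der\J(x)\xi x=\der\J(x)Sx=0$.

  (c) The vector fields $X_f$ and $S-\xi$ commute, so
  $(S-\xi)X_f(x)=\der X_f(x)(S-\xi)x$.
\end{proof}

The derivation $S$ is semisimple on the space of real homogeneous
invariants of each degree. Choosing bases of its kernel and of its image
in sufficiently many degrees, we obtain generators
\begin{equation*}
  p=(u,w)=(u_1,\dots,u_a,w_1,\dots,w_b)
\end{equation*}
such that $Su_i=0$ and the $Sw_j$ span the same vector space as the $w_j$.
We use these generators from now on. Then $I_S=(w_1,\dots,w_b)$, and
$\cC=w^{-1}(0)$ by Lemma~\ref{lem:zeroset}.

\begin{corollary}\label{cor:test}
  Let $f$ be real and $G$-invariant with $Sf=0$. A point $x\in\cC$ near
  $0$ is a relative equilibrium of $f$ iff $\{f,u_i\}(x)=0$ for all $i$.
  If $f$ is a polynomial, this holds for all $x\in\cC$.
\end{corollary}
\begin{proof}
  By Lemma~\ref{lem:linear}(c), the functions $X_fw_j$ vanish on $\cC$.
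  Now apply Lemma~\ref{lem:zeroset}.
\end{proof}

\subsection{Review of Sommerfeld's results}\label{sec:review}
In \cite{thesis,Som}, the group $G$ is connected and two conditions are
imposed. Condition (GC) requires that $A$ is invertible and that the
eigenspaces $U_i$ of $\der^2h(0)$ on the center space $V^c$ are
irreducible symplectic representations. Then $V^c$ has an invariant
complex structure compatible with $\omega$ for which $A$ acts on $U_i$ as
a scalar $\I c_i\ne0$. In particular,
$V_\xi=\ker\der^2(h-\J^\xi)(0)$. Condition (NR') concerns systems of
equations
\begin{equation}\label{eq:NR}
  2\pi\alpha(\xi)=c_i\quad\text{for all $i$ and all }\alpha\in\Sigma_i,
\end{equation}
where each $\Sigma_i$ is a linearly independent set of weights of $U_i$.
It requires that such a system has a solution $\xi\in\LT$ only if it is
solvable for every choice of real numbers in place of the $c_i$.

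\begin{theorem}[{Sommerfeld \cite[Section 2]{Som}}]\label{thm:som}
  Let $G$ be connected and assume (GC) and (NR'). Suppose that $\xi\in\LT$
  and that the weights of $V_\xi$ are linearly independent. Then there is
  a local embedding $m\colon(V_\xi,0)\to(V,0)$ whose image is tangent to
  $V_\xi$ at $0$ and consists of relative equilibria with generators in
  $\LT$, and $G_{m(x)}=G_x$ for all $x$.
\end{theorem}

The map $m$ comes from a $T$-equivariant Lyapunov--Schmidt reduction. Its
image consists of the relative equilibria near $0$ that have a generator
in $\LT$ near $\xi$. We do not use Theorem~\ref{thm:som} in our proofs.

\section{Isotropy groups and momenta: Reduction to a normal form}
We first split equivariant maps and forms, modulo a power of $I_X$, into
components that play the role of generalized eigenvectors of the Lie
derivative. The components of the identity map of $V$ provide new
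coordinates. In these coordinates, $h$ and a primitive of $\omega$ are
$S$-invariant modulo a power of $I_X$. It then remains to restore the
symplectic form.

Until Theorem~\ref{thm:main}, $X$ is a real smooth equivariant vector
field with $X(0)=0$ and $\der X(0)=A$. We write $I=I_X$ and note that
$I\subset\mathfrak m$.

\subsection{Exponents}
Let $M$ be an $R$-module. The commutative ring $R[\partial]$ acts on the
formal power series $M[[t]]$, where $\partial=\der/\der t$. For
$P\in R[z]$, let $P^0\in\C[z]$ be obtained by evaluating the coefficients
at $0\in V$.

\begin{definition}
  A series $y\in M[[t]]$ is \emph{recurrent} if $P(\partial)y=0$ for some
  monic $P\in R[z]$. It \emph{has exponent} $\lambda\in\C$ if $P$ can be
  chosen such that $P^0$ is a power of $z-\lambda$.
\end{definition}

Multiplying annihilating polynomials, we see that the recurrent series
form an $R[\partial]$-submodule, and so do the series with a given
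exponent. If $Q$ is monic and $Q(\partial)y$ is recurrent, then $y$ is
recurrent.

\begin{lemma}\label{lem:series}
  \leavevmode
  \begin{enumerate}
  \item The module of recurrent series is the direct sum over
    $\lambda\in\C$ of the modules of series with exponent $\lambda$.
  \item If $\lambda\ne0$, then $\partial$ is bijective on the series with
    exponent $\lambda$.
  \item Let $M\times M'\to M''$ be $R$-bilinear. The product of recurrent
    series $y\in M[[t]]$ and $y'\in M'[[t]]$ is recurrent. If they have
    exponents $\lambda$ and $\lambda'$, it has exponent
    $\lambda+\lambda'$.
  \item Let $D\colon M\to M'$ be $\C$-linear, and suppose that
    $D_a\colon m\mapsto D(am)-aDm$ is $R$-linear for every $a\in R$. Then
    $D$, applied to each coefficient, preserves exponents.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Let $P$ be monic with $P^0=\prod_\lambda(z-\lambda)^{d_\lambda}$.
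  Multiplication of monic complex polynomials of degrees $d_\lambda$ is
  locally biholomorphic at every tuple of pairwise coprime polynomials.
  Composing the local inverse with the coefficients of $P$, we get
  $P=\prod_\lambda P_\lambda$ with monic $P_\lambda\in R[z]$ and
  $P_\lambda^0=(z-\lambda)^{d_\lambda}$. Two monic polynomials $Q_1,Q_2$
  with coprime $Q_1^0,Q_2^0$ generate the unit ideal of $R[z]$, since
  their resultant is a unit of $R$. Hence
  $\ker P(\partial)=\bigoplus_\lambda\ker P_\lambda(\partial)$. For the
  same reason, a series with exponent $\lambda$ that is also a sum of
  series with other exponents vanishes.

  (b) If $y$ has exponent $\lambda\neq0$, it is annihilated by a
  polynomial $P=a_0+zQ$ in which $a_0$ is a unit. Thus
  $y=-a_0^{-1}Q(\partial)\partial y$, which gives injectivity and
  surjectivity.

  (c) Let $P$ and $P'$ annihilate $y$ and $y'$, and let $C$ and $C'$ be
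  their companion matrices. The vector $Y$ of the products
  $(\partial^iy)(\partial^jy')$, $i<\deg P$, $j<\deg P'$, satisfies
  $\partial Y=(C\otimes1+1\otimes C')Y$. By the Cayley--Hamilton theorem,
  the characteristic polynomial $Q$ of this matrix satisfies
  $Q(\partial)(yy')=0$. The roots of $Q^0$ are sums of a root of $P^0$ and
  a root of $(P')^0$.

  (d) If $P=\sum_ja_jz^j$ annihilates $y$, then
  $P(\partial)Dy=-\sum_jD_{a_j}\partial^jy$. Since the $D_{a_j}$ commute
  with $P(\partial)$, it follows that $P(\partial)^2Dy=0$.
\end{proof}

An \emph{$X$-module} is a finitely generated $R$-module $M$ with a
$\C$-linear map $L\colon M\to M$ such that $L(am)=(Xa)m+aLm$. The modules
$\Omega^\kappa(W)$ with the Lie derivative along $X$ are examples. By
\eqref{eq:XR}, if $M$ is an $X$-module, then so are $I^kM$ and $M/I^kM$.
For $m\in M$ we consider the series
\begin{equation*}
  \ee^{tL}m=\sum_{j\ge0}\frac{t^j}{j!}L^jm .
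\end{equation*}
These series are exactly the solutions of $\partial y=Ly$, and
$\ee^{tL}(am)=(\ee^{tX}a)(\ee^{tL}m)$.

\begin{lemma}\label{lem:recurrent}
  For every $X$-module $M$, every $m\in M$ and every $k\ge0$, the series
  $\ee^{tL}m$ is recurrent in $(M/I^kM)[[t]]$.
\end{lemma}
\begin{proof}
  We use induction on $k$, for all $X$-modules at once. The case $k=0$ is
  trivial. Assume the claim for $k$.

  By \eqref{eq:XR}, $L$ induces an $R$-linear endomorphism of the finitely
  generated module $M/IM$. By the Cayley--Hamilton theorem, there is a
  monic $Q=\sum_ja_jz^j\in R[z]$ with $m':=\sum_ja_jL^jm\in IM$. We have
  \begin{equation}\label{eq:step}
    Q(\partial)\ee^{tL}m
    =\ee^{tL}m'-\sum_j(\ee^{tX}a_j-a_j)\,\ee^{tL}L^jm .
  \end{equation}
  The induction hypothesis for $IM$ shows that $\ee^{tL}m'$ is recurrent
  modulo $I^{k+1}M$. The series $\ee^{tX}a_j-a_j$ has coefficients in $I$.
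  Its derivative $\ee^{tX}(Xa_j)$ is recurrent in $(I/I^{k+1})[[t]]$ by
  the hypothesis for the $X$-module $I$, so the series itself is recurrent
  there. The series $\ee^{tL}L^jm$ is recurrent modulo $I^kM$. Applying
  Lemma~\ref{lem:series}(c) to the multiplication
  \begin{equation*}
    I/I^{k+1}\times M/I^kM\to M/I^{k+1}M,
  \end{equation*}
  we find that the right side of \eqref{eq:step} is recurrent modulo
  $I^{k+1}M$. Since $Q$ is monic, so is $\ee^{tL}m$.
\end{proof}

We say that an element $m\in M$ \emph{has exponent $\lambda$ modulo $I^k$}
if $\ee^{tL}m$ has exponent $\lambda$ in $(M/I^kM)[[t]]$. Setting $t=0$,
we then obtain a relation
\begin{equation}\label{eq:relation}
  \sum_{j=0}^da_jL^jm\in I^kM\qquad\text{with}\qquad
  \sum_{j=0}^da_j(0)z^j=(z-\lambda)^d .
\end{equation}
The elements with a given exponent form a complex vector space. Unlike the
series with this exponent, they need not form an $R$-module.

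\begin{corollary}\label{cor:decomposition}
  Let $M$ be an $X$-module. Then $M/I^kM$ is the direct sum over
  $\lambda\in\C$ of the spaces of classes with exponent $\lambda$. For the
  modules $\Omega^\kappa(W)$, the following rules hold.
  \begin{enumerate}
  \item Exponents modulo $I^k$ add under the products
    $\Omega^0(W)\times\Omega^\kappa(W')\to\Omega^\kappa(W\otimes W')$, and
    they are preserved by equivariant linear maps $W\to W'$.
  \item If $F\in\Omega^0(W)$ has exponent $\lambda$ modulo $I^{k+1}$, then
    $\der F$ has exponent $\lambda$ modulo $I^k$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  By Lemmas~\ref{lem:recurrent} and \ref{lem:series}(a), we can write
  $\ee^{tL}m=\sum_\lambda y_\lambda$ modulo $I^kM$ in a unique way, where
  $y_\lambda$ has exponent $\lambda$. The operator $\partial-L$
  annihilates the sum and preserves exponents by
  Lemma~\ref{lem:series}(d). So it annihilates each $y_\lambda$, that is,
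  $y_\lambda=\ee^{tL}y_\lambda(0)$. This proves the first claim.

  By the Leibniz rule, $\ee^{tL}$ is multiplicative. It also commutes with
  equivariant linear maps and with the well-defined map
  \begin{equation*}
    \der\colon\Omega^0(W)/I^{k+1}\Omega^0(W)\to
    \Omega^1(W)/I^k\Omega^1(W).
  \end{equation*}
  Hence (a) and (b) follow from Lemma~\ref{lem:series}(c) and (d).
\end{proof}

\subsection{Adapted coordinates}
Let $\Pi_\lambda$ be the spectral projection of $V_\C=V\otimes\C$ onto the
generalized eigenspace of $A$ for $\lambda$, with $\Pi_\lambda=0$ if
$\lambda$ is not an eigenvalue. It commutes with $G$, and
$\Pi_\lambda S=\lambda\Pi_\lambda$. Fix $n\ge1$. We call $X$
\emph{adapted} if for every $\lambda$ the map $x\mapsto\Pi_\lambda x$, as
an element of $\Omega^0(V_\C)$, has exponent $\lambda$ modulo $I^{n+1}$.

\begin{lemma}\label{lem:adapted}
  There is a smooth $G$-equivariant local diffeomorphism $\Psi$ with
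  $\der\Psi(0)=\id$ such that $\Psi_*X$ is adapted.
\end{lemma}
\begin{proof}
  All congruences in this proof are modulo $I^{n+1}\Omega^0(V_\C)$. The
  elements of this module vanish at $0$ together with their first
  derivatives. By Corollary~\ref{cor:decomposition}, the inclusion
  $V\to V_\C$ is congruent to a finite sum $\sum_\lambda e_\lambda$ in
  which $e_\lambda$ has exponent $\lambda$.

  Since $X(0)=0$, evaluating \eqref{eq:relation} at $0$ gives
  $e_\lambda(0)=0$ for $\lambda\ne0$, and then also $e_0(0)=0$. For a map
  $F$ with $F(0)=0$ we have $\der(aF)(0)=a(0)\der F(0)$ and
  $\der(LF)(0)=\der F(0)A$. So differentiating \eqref{eq:relation} at $0$
  gives $\der e_\lambda(0)(A-\lambda)^d=0$. Thus the complex linear
  extension of $\der e_\lambda(0)$ vanishes on the generalized eigenspaces
  of all eigenvalues other than $\lambda$. As
  $\sum_\lambda\der e_\lambda(0)=\id$, we obtain
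  $\der e_\lambda(0)=\Pi_\lambda$.

  Since $X$ is real, $\overline{e_\lambda}$ has exponent $\bar\lambda$,
  and uniqueness of the decomposition gives
  $\overline{e_\lambda}\equiv e_{\bar\lambda}$. Hence
  $\sum_\lambda\Pi_\lambda e_\lambda$ is congruent to its real part, which
  we call $\Psi$. Then $\Psi$ is equivariant, $\Psi(0)=0$ and
  $\der\Psi(0)=\id$. Moreover, $\Pi_\lambda\circ\Psi\equiv\Pi_\lambda
  e_\lambda$ has exponent $\lambda$ with respect to $X$. Transporting this
  statement by $\Psi$, we see that $\Pi_\lambda$ has exponent $\lambda$
  with respect to $\Psi_*X$.
\end{proof}

\begin{lemma}\label{lem:invariant}
  Let $X$ be adapted.
  \begin{enumerate}
  \item $S(R)\subset I$.
  \item If $\tau\in\Omega^\kappa$ has exponent $0$ modulo $I^n$, there is
    a $\tilde\tau\in\Omega^\kappa$ with
    $\tau-\tilde\tau\in I^n\Omega^\kappa$ whose Lie derivative
    $L_S\tilde\tau$ along $S$ vanishes.
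  \end{enumerate}
\end{lemma}
\begin{proof}
  All exponents in this proof are taken modulo $I^n$.

  \emph{Step 1: Polynomial forms.} A homogeneous polynomial element of
  $\Omega^\kappa$ is $B(x,\dots,x)$ or $B(x,\dots,x,\der x)$ for a
  $G$-invariant multilinear form $B$ on $V_\C$. Substitute
  $x=\sum_\nu\Pi_\nu x$ in each argument. The term with indices
  $\nu_1,\dots,\nu_l$ is $G$-invariant and is an eigenform of $L_S$ with
  eigenvalue $\nu_1+\dots+\nu_l$. By Corollary~\ref{cor:decomposition},
  this number is also its exponent. So every polynomial element of
  $\Omega^\kappa$ is a sum of invariant polynomial eigenforms of $L_S$,
  and the component with eigenvalue $\lambda$ has exponent $\lambda$.

  In particular, each $u_i$ has exponent $0$, and each $w_j$ is a sum of
  functions with non-zero exponents. Such a function $f$ lies in $I$:
  by \eqref{eq:relation} and \eqref{eq:XR} we have $a_0f\in I$, and $a_0$
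  is a unit. Hence $S(R)\subset I_S=(w_1,\dots,w_b)\subset I$, which is
  (a).

  \emph{Step 2: Functions of $u$.} Let $F$ be a smooth germ at $0\in\R^a$.
  For any $f\in R$, the series $\ee^{tX}f$ is the Taylor series in $t$ of
  $f$ composed with the flow of $X$. The chain rule for Taylor series
  gives
  \begin{equation*}
    \ee^{tX}F(u)=\sum_{\gamma}\frac{F^{(\gamma)}(u)}{\gamma!}\,
    (\ee^{tX}u-u)^\gamma ,
  \end{equation*}
  where $\gamma$ runs through the multi-indices. The series
  $\ee^{tX}u_i-u_i$ have coefficients in $I$, so the sum is finite modulo
  $I^n$. They have exponent $0$, since constant series do. By
  Lemma~\ref{lem:series}(c), $F(u)$ has exponent $0$.

  \emph{Step 3: Proof of (b).} By Theorem~\ref{thm:schwarz}, $\tau$ is a
  combination of invariant polynomial forms with coefficients of the form
  $F(u,w)$. Expand these coefficients in $w$ up to order $n-1$. The
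  remainders lie in $I^n$ by (a). With Step 1, we obtain a finite sum
  \begin{equation*}
    \tau\equiv\sum_jF_j(u)\tau_j\mod I^n\Omega^\kappa,\qquad
    L_S\tau_j=\lambda_j\tau_j,
  \end{equation*}
  in which $\tau_j$ has exponent $\lambda_j$. By Step 2, so has
  $F_j(u)\tau_j$. Since the decomposition in
  Corollary~\ref{cor:decomposition} is direct, $\tau$ is congruent to the
  sum $\tilde\tau$ of the terms with $\lambda_j=0$, and
  $L_S\tilde\tau=0$.
\end{proof}

\subsection{The symplectic form and the relative equilibria}

\begin{lemma}\label{lem:primitive}
  Let $X$ be adapted, and let $\theta\in\Omega^1$ be real with
  $L\theta=\der f$ for some $f\in R$. Then there are real forms
  $\tilde\theta\in\Omega^1$ and $\beta\in I^n\Omega^1$ with
  $L_S\tilde\theta=0$ and $\der\theta=\der\tilde\theta+\der\beta$.
\end{lemma}
\begin{proof}
  Decompose $\theta\equiv\sum_\lambda\theta_\lambda$ modulo $I^n$ and
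  $f\equiv\sum_\lambda f_\lambda$ modulo $I^{n+1}$ according to exponents.
  Comparing components in $\partial\ee^{tL}\theta=\der\ee^{tX}f$ gives
  $\partial\ee^{tL}\theta_\lambda\equiv\der\ee^{tX}f_\lambda$ modulo
  $I^n$. Let $\lambda\ne0$. By Lemma~\ref{lem:series}(b), we have
  $\ee^{tX}f_\lambda=\partial y$ in $(R/I^{n+1})[[t]]$ for a series $y$
  with exponent $\lambda$. Then $\ee^{tL}\theta_\lambda-\der y$, taken
  modulo $I^n$, has exponent $\lambda$ and is annihilated by $\partial$.
  So it vanishes, and $\theta_\lambda\equiv\der(y(0))$.

  Thus $\theta$ is congruent to $\theta_0$ plus an exact form. Apply
  Lemma~\ref{lem:invariant}(b) to $\theta_0$ and take real parts.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $G$ be a compact Lie group, $V$ a symplectic $G$-representation and
  $h$ a smooth $G$-invariant Hamiltonian with $\der h(0)=0$. Let $S$ be
  the semisimple part of $\der X_h(0)$, and let $n\ge3$. Then there are an
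  invariant open neighborhood $U$ of $0$, a smooth $G$-equivariant
  symplectic embedding $\Phi\colon U\to V$ with $\Phi(0)=0$ and
  $\der\Phi(0)=\id$, and a smooth $G$-invariant function
  $\tilde h\colon U\to\R$ with $S\tilde h=0$, such that the following
  holds for all $x\in U$.
  \begin{enumerate}
  \item $G_{\Phi(x)}=G_x$ and $\J(\Phi(x))=\J(x)$.
  \item $\Phi(x)$ is a relative equilibrium of $h$ with generator $\eta$
    iff $x$ is a relative equilibrium of $\tilde h$ with generator $\eta$.
    At every such point, $h\circ\Phi$ and $\tilde h$ have the same
    $(n-1)$-jet.
  \item $x$ is a relative equilibrium of $\tilde h$ iff there is a
    $\xi\in\LG$ such that $x$ lies in $V_\xi$ and is a relative
    equilibrium of $\tilde h|_{V_\xi}$ for the action of $G_\xi$.
  \end{enumerate}
  In particular, all relative equilibria of $h$ in $\Phi(U)$ lie in
  $\Phi(\cC\cap U)$.
\end{theorem}
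\begin{proof}
  \emph{Step 1: Adapted coordinates.} Apply Lemma~\ref{lem:adapted} to
  $X_h$ and set
  \begin{equation*}
    X=\Psi_*X_h,\qquad I=I_X,\qquad h_1=h\circ\Psi^{-1},\qquad
    \omega_1=\Psi_*\omega .
  \end{equation*}
  Since $Xh_1=0$, the function $h_1$ has exponent $0$. By
  Lemma~\ref{lem:invariant}(b), there is a real $\tilde h_1\in R$ with
  $S\tilde h_1=0$ and $h_1-\tilde h_1\in I^n$. Let $\theta$ be a real
  invariant primitive of $\omega_1$. Then $L\theta=\der(h_1+\theta(X))$,
  and Lemma~\ref{lem:primitive} gives
  \begin{equation*}
    \omega_1=\omega_0+\der\beta,\qquad\beta\in I^n\Omega^1,
  \end{equation*}
  with a closed $G$-invariant form $\omega_0$ such that $L_S\omega_0=0$.
  All the forms $\omega_s=\omega_0+s\,\der\beta$, $0\le s\le1$, agree with
  $\omega$ at the origin and are hence symplectic near it.

  \emph{Step 2: Removing $\der\beta$.} Define $Y_s$ by
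  $\omega_s(Y_s,\cdot)=-\beta$ and let $\chi_s$ be its flow. Then
  $\chi_s^*\omega_s$ is independent of $s$, so $\chi:=\chi_1$ satisfies
  $\chi^*\omega_1=\omega_0$. The map $\chi$ is equivariant, and
  $\der\chi(0)=\id$. We claim that
  \begin{equation}\label{eq:chi}
    \chi^*I=I\qquad\text{and}\qquad h_1\circ\chi-h_1\in I^n .
  \end{equation}
  Since $\beta\in I^n\Omega^1$, we can write
  $Y_s=\sum_{\abs\gamma=n}q^\gamma Y_{\gamma,s}$, where $q=Xp$ and the
  $Y_{\gamma,s}$ are equivariant and smooth in $(s,x)$. In particular
  $Y_sq=B_sq$ for a matrix $B_s$ of invariant functions that is smooth in
  $(s,x)$. So $q\circ\chi_s$ solves a linear differential equation in $s$,
  and $q\circ\chi_s=C_sq$ with an invertible matrix $C_s$ of the same
  kind. This proves the first claim. The second one follows from
  \begin{equation*}
    h_1\circ\chi-h_1=\sum_{\abs\gamma=n}\int_0^1(C_sq)^\gamma\,
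    \bigl((Y_{\gamma,s}h_1)\circ\chi_s\bigr)\,\der s .
  \end{equation*}

  \emph{Step 3: Returning to $\omega$.} The radial homotopy operator of
  the Poincar\'e lemma commutes with linear maps. It therefore yields a
  $G$-invariant primitive $\beta'$ of $\omega_0-\omega$ with
  $L_S\beta'=0$ and $\beta'=O(\abs x^2)$. The vector fields $Y'_s$ defined
  by $(\omega+s\,\der\beta')(Y'_s,\cdot)=-\beta'$ are equivariant and
  commute with $S$. Their time-one map $\sigma$ is equivariant and
  satisfies $\sigma^*\omega_0=\omega$, $\sigma^*S=S$ and
  $\der\sigma(0)=\id$. Set
  \begin{equation*}
    \Phi=\Psi^{-1}\circ\chi\circ\sigma,\qquad
    \tilde h=\tilde h_1\circ\sigma .
  \end{equation*}
  Then $\Phi^*\omega=\omega$ and $S\tilde h=0$. As $\Phi$ is equivariant
  and injective, it preserves isotropy groups. As $\J\circ\Phi$ is a
  momentum map that vanishes at $0$, it equals $\J$ near $0$. This proves
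  (a).

  \emph{Step 4: Comparison of the ideals.} Let $I'$ and $\tilde I$ be the
  ideals of the vector fields $X_{h\circ\Phi}=\sigma^*\chi^*X$ and
  $X_{\tilde h}$. By \eqref{eq:chi}, we have $I'=\sigma^*I$ and
  \begin{equation*}
    \rho:=h\circ\Phi-\tilde h
    =\sigma^*(h_1\circ\chi-\tilde h_1)\in(I')^n .
  \end{equation*}
  Therefore
  \begin{equation*}
    X_{h\circ\Phi}\,p_i-X_{\tilde h}\,p_i=-X_{p_i}\rho
    \in(I')^{n-1}\subset\mathfrak mI' .
  \end{equation*}
  Thus $I'=\tilde I+\mathfrak mI'$, and Nakayama's lemma gives
  $I'=\tilde I$. By Lemma~\ref{lem:zeroset}, the functions $h\circ\Phi$
  and $\tilde h$ have the same relative equilibria in a small ball $U$.
  Shrinking $U$, we may assume that the relation $\rho\in(I')^n$ holds on
  $U$. Then the $(n-1)$-jet of $\rho$ vanishes at each of these relative
  equilibria. In particular, the two vector fields agree there and have
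  the same generators. This proves (b).

  By Lemma~\ref{lem:invariant}(a) and $\sigma^*S=S$, we have
  $S(R)\subset\sigma^*I=\tilde I$. So $w_j\in\tilde I$ for all $j$, and
  for small $U$ every relative equilibrium $x$ of $\tilde h$ lies in
  $w^{-1}(0)=\cC$, hence in some $V_\xi$. By Lemma~\ref{lem:linear}(a) and
  (c), $X_{\tilde h}$ restricts to the Hamiltonian vector field of
  $\tilde h|_{V_\xi}$. By Lemma~\ref{lem:linear}(b), its value at
  $x\in V_\xi$ lies in $\LG x$ iff it lies in $\LG_\xi x$. This proves
  (c).
\end{proof}

\begin{remark}
  By (b), corresponding relative equilibria of $h$ and $\tilde h$ have the
  same energy and conjugate linearizations, and hence the same linear
  stability. The objects $U$, $\Phi$ and $\tilde h$ depend on $n$, and
  $\Phi$ need not conjugate the flows away from the relative equilibria.
  For instance, if $G$ is trivial and $A$ is invertible, then
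  $I=\mathfrak m$, and we recover the Birkhoff normal form of finite
  order.
\end{remark}

\section{Persistence of the linear relative equilibria}
In this section, $h$, $U$, $\Phi$ and $\tilde h$ are as in
Theorem~\ref{thm:main}, and $U$ is so small that Corollary~\ref{cor:test}
applies to $\tilde h$ on $U$. We ask which points of $\cC$ are mapped to
relative equilibria of $h$.

\subsection{The persistent cone}
\begin{definition}
  The \emph{persistent cone} of $S$ is the set
  \begin{equation*}
    \cP=\{x\in\cC:\{u_i,u_j\}(x)=0\text{ for all }i,j\}.
  \end{equation*}
\end{definition}
By Corollary~\ref{cor:test}, a point $x\in\cC$ belongs to $\cP$ iff
\begin{equation}\label{eq:P}
  X_{u_i}(x)\in\LG x\quad\text{for all }i .
\end{equation}
This can be tested without computing any invariants:

\begin{lemma}
  A point $x\in V_\xi$ belongs to $\cP$ iff
  $\ker\der\J(x)\cap V_\xi\cap V^{G_x}\subset\LG x$.
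\end{lemma}
\begin{proof}
  By the slice theorem, the differentials at $x$ of the invariant
  $C^\infty$ functions on $V$ are the $G_x$-invariant linear forms that
  vanish on $\LG x$. All these functions are $C^\infty$ functions of $p$
  \cite{Schwarz}. Hence the vectors $X_{u_i}(x)$ and $X_{w_j}(x)$ span
  $(\LG x)^\omega\cap V^{G_x}=\ker\der\J(x)\cap V^{G_x}$. The $X_{u_i}(x)$
  lie in $V_\xi$. Each $w_j$ equals $(S-\xi)f_j$ for an invariant
  polynomial $f_j$. So $\der w_j(x)=\der f_j(x)\circ(S-\xi)$ vanishes on
  $V_\xi$, that is, $X_{w_j}(x)\in V_\xi^\omega$. Thus the $X_{u_i}(x)$
  span $\ker\der\J(x)\cap V_\xi\cap V^{G_x}$, and the claim follows from
  \eqref{eq:P}.
\end{proof}

\begin{theorem}\label{thm:cone}
  For every $x\in\cP\cap U$, the point $\Phi(x)$ is a relative equilibrium
  of $h$ with isotropy group $G_x$ and momentum $\J(x)$.

  Conversely, let $0\ne v\in V\setminus\cP$. Then there is a $G$-invariant
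  polynomial $h'$ with $\der h'(0)=0$ and $\der X_{h'}(0)=S$ that has no
  relative equilibrium in some open cone containing $v$.
\end{theorem}
\begin{proof}
  Let $x\in\cP\cap U$. By \eqref{eq:P} and the invariance of $\tilde h$,
  we have $\{\tilde h,u_i\}(x)=\der\tilde h(x)X_{u_i}(x)=0$ for all $i$.
  The first claim follows from Corollary~\ref{cor:test} and
  Theorem~\ref{thm:main}.

  If $v\notin\cC$, take $h'=h_S$. Otherwise $\{u_i,u_j\}(v)\ne0$ for some
  $i,j$. Since $w(v)=0$ and $p$ separates $v$ from $0$, there is an $l$
  with $u_l(v)\ne0$. Put $f=u_l^3$ if $\{u_l,u_j\}(v)\ne0$, and
  $f=u_l^2u_i$ otherwise. In both cases $f$ is homogeneous of degree at
  least $3$, and $\{u_j,f\}(v)\ne0$. For $h'=h_S+f$, the function
  $X_{h'}u_j=\{u_j,f\}$ is homogeneous, does not vanish at $v$, and
  vanishes at all relative equilibria.
\end{proof}

\subsection{Manifolds of relative equilibria}
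A symplectic representation of a compact group is \emph{multiplicity free}
if the orbits through a non-empty open set are coisotropic, that is, if
their tangent spaces contain their own $\omega$-orthogonal complements.
For this notion, see Guillemin and Sternberg \cite{GS}.

\begin{lemma}\label{lem:mf}
  $V_\xi\subset\cP$ iff $V_\xi$ is a multiplicity free representation of
  $G_\xi$.
\end{lemma}
\begin{proof}
  For $x\in V_\xi$, the vectors $X_{u_i}(x)$ lie in
  $N_x:=(\LG_\xi x)^\omega\cap V_\xi$. If $N_x\subset\LG_\xi x$ on a
  non-empty open subset of $V_\xi$, then the polynomials $\{u_i,u_j\}$
  vanish on this subset and hence on $V_\xi$.

  Conversely, let $x$ belong to the open subset of $V_\xi$ on which
  $u|_{V_\xi}$ has maximal rank. Near $x$, the fiber of $u|_{V_\xi}$
  through $x$ is a manifold with tangent space
  $\ker\der(u|_{V_\xi})(x)$. It is contained in $Gx$, because $w$ vanishes
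  on $V_\xi$. Lemma~\ref{lem:linear}(b) now gives
  $\ker\der(u|_{V_\xi})(x)=\LG_\xi x$. So the $X_{u_i}(x)$ span $N_x$. If
  $x\in\cP$, then \eqref{eq:P} yields
  $N_x\subset\LG x\cap V_\xi=\LG_\xi x$.
\end{proof}

\begin{theorem}\label{thm:manifolds}
  For every $\xi\in\LG$, the set $M_\xi:=\Phi(V_\xi\cap U)$ is a
  $G_\xi$-invariant symplectic submanifold with $T_0M_\xi=V_\xi$, and
  $\Phi\colon V_\xi\cap U\to M_\xi$ is a symplectomorphism that preserves
  $G$-isotropy groups and momenta.
  \begin{enumerate}
  \item If the $G_\xi$-representation $V_\xi$ is multiplicity free, then
    $M_\xi$ consists of relative equilibria of $h$ with generators in
    $\LG_\xi$.
  \item If it is not, there is a $G$-invariant polynomial $h'$ with
    $\der h'(0)=0$ and $\der X_{h'}(0)=S$ for which no $C^1$ manifold of
    relative equilibria through $0$ has the tangent space $V_\xi$ at $0$.
  \item If $\xi\in\LT$ and the weights of $V_\xi$ are linearly
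    independent, then $V_\xi$ is multiplicity free. Near $0$, the manifold
    $M_\xi$ then coincides with the set of relative equilibria that have a
    generator in $\LT$ near $\xi$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The first sentence follows from Theorem~\ref{thm:main} and
  Lemma~\ref{lem:linear}(a). Part (a) follows from Lemma~\ref{lem:mf} and
  Theorem~\ref{thm:cone}; the generator can be chosen in $\LG_\xi$ by
  Lemma~\ref{lem:linear}(b) and (c). For (b), apply the second part of
  Theorem~\ref{thm:cone} to a non-zero $v\in V_\xi\setminus\cP$. A $C^1$
  curve through $0$ with tangent vector $v$ meets every open cone that
  contains $v$.

  (c) The torus $T$ acts on $V_\xi=\bigoplus_j\C_{\alpha_j}$ through the
  full group of diagonal unitary matrices. Its generic orbits are
  Lagrangian, so the $G_\xi$-orbits that contain them are coisotropic. By
  Theorem~\ref{thm:schwarz}, $\tilde h|_{V_\xi}$ is a smooth function of
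  the $\abs{x_j}^2$ near $0$. Its Hamiltonian vector field thus has
  components $\I\nu_j(x)x_j$ with real smooth $\nu_j$. Since the weights
  are independent, there is a smooth map $\eta$ with values in $\LT$ such
  that $X_{\tilde h}(x)=\eta(x)x$ for small $x\in V_\xi$. Then $A$ acts on
  $V_\xi$ as $\eta(0)$. It is therefore semisimple on $V_\xi$, and
  $\eta(0)$, $S$ and $\xi$ agree on $V_\xi$. Adding $\xi-\eta(0)$ to
  $\eta$, we achieve $\eta(0)=\xi$.

  Conversely, let $\zeta\in\LT$ be near $\xi$, and write
  $x=x'+x''\in V_\xi\oplus V_\xi^\omega$. Since $A-\xi$ is invertible on
  $V_\xi^\omega$, the $V_\xi^\omega$-component of the equation
  $X_{\tilde h}(x)=\zeta x$ has a unique small solution $x''$ for small
  $x'$. By Lemma~\ref{lem:linear}(c), this solution is $x''=0$. Now use
  Theorem~\ref{thm:main}(b).
\end{proof}

\begin{remark}
  Part (c) contains Theorem~\ref{thm:som} and shows that the manifold
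  found there is $M_\xi$. Even in this case we gain information: the
  parametrization is symplectic, it preserves the momenta along with the
  isotropy groups, and for all $\xi$ it is the restriction of the same
  $G$-equivariant map. So the union of the sets $GM_\xi$, with its
  singularities and its decomposition by isotropy type, is locally
  diffeomorphic to the union of the sets $GV_\xi$.
\end{remark}

\subsection{Relative equilibria with prescribed momentum}
Outside $\cP$, the position of the relative equilibria depends on the
higher order terms of $h$. Their number can still be estimated from $S$
alone. For a subset $B$ of a space $Q$, let $\cat_QB$ be the least number
of open subsets of $Q$ that are contractible within $Q$ and cover $B$. The
Lusternik--Schnirelmann category of $Q$ is $\cat Q=\cat_QQ$.

\begin{theorem}\label{thm:count}
  Let $\cK$ be either $\cC$ or one of the spaces $V_\xi$, and suppose that
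  $\J$ has no zero in $\cK\setminus\{0\}$. Then there is an
  $\varepsilon>0$ with the following property. For every $\mu\in\LG^*$
  with $\abs\mu<\varepsilon$ and every subgroup $H\subset G$, the set
  $Z=\cK^H\cap\J^{-1}(\mu)$ is contained in $U$, and $\Phi(Z)$ meets at
  least $\cat(GZ/G)$ distinct $G$-orbits of relative equilibria of $h$.
  All points of $\Phi(Z)$ have momentum $\mu$ and are fixed by $H$.
\end{theorem}
\begin{proof}
  Since $\cK$ is a closed cone, $\abs{\J(x)}\ge c_0\abs x^2$ on $\cK$ for
  some $c_0>0$. This gives $\varepsilon$ and shows that $Z$ is compact.
  The last sentence is Theorem~\ref{thm:main}(a). Consider the vector
  field
  \begin{equation*}
    Y=-\sum_i\{\tilde h,u_i\}X_{u_i},\qquad\text{which satisfies}\qquad
    Y\tilde h=-\sum_i\{\tilde h,u_i\}^2 .
  \end{equation*}
  It is equivariant, it is tangent to every $V_\eta$ by
  Lemma~\ref{lem:linear}(c), and it preserves $\J$ by Noether's theorem.
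  So its flow preserves $Z$ and induces a flow on $Q=GZ/G$. By
  Corollary~\ref{cor:test}, the orbits of relative equilibria of
  $\tilde h$ are rest points of this flow, and $\tilde h$ decreases
  strictly along all other trajectories. The space $Q$ is homeomorphic to
  the compact semialgebraic set $p(Z)$, hence locally contractible.

  We conclude with the usual Lusternik--Schnirelmann argument. We may
  assume that there are only finitely many rest points. Let $r_c$ be the
  number of those with $\tilde h=c$, and put
  $k(c)=\cat_Q\{\tilde h\le c\}$. Cover these $r_c$ points by a union $O$
  of $r_c$ open sets that are contractible within $Q$. The time-one map
  $\phi$ sends $\{\tilde h\le c\}\setminus O$ into $\{\tilde h<c\}$. By
  compactness, it sends $\{\tilde h\le c+\delta\}\setminus O$ into
  $\{\tilde h\le c-\delta\}$ for all small $\delta>0$. Since $\phi$ is
  homotopic to the identity, $k(c+\delta)\le k(c-\delta)+r_c$. The
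  monotone integer valued function $k$ rises from $0$ to $\cat Q$, so
  $\cat Q\le\sum_cr_c$. Now apply Theorem~\ref{thm:main}(b).
\end{proof}

\begin{corollary}\label{cor:momenta}
  Suppose that $\J$ has no zero in $\cC\setminus\{0\}$. This is the case
  if $G$ is connected and (GC) and (NR') hold. Then for all small $\mu$
  and all subgroups $H$, the Hamiltonian $h$ has a relative equilibrium in
  $\Phi(U)^H$ with momentum $\mu$ iff $\mu\in\J(\cC^H)$.
\end{corollary}
\begin{proof}
  The condition is necessary by Theorem~\ref{thm:main} and sufficient by
  Theorem~\ref{thm:count}. Now assume (GC) and (NR'), and let $\xi\in\LT$.
  Let $\Sigma_i$ be a maximal linearly independent set of weights of
  $V_\xi\cap U_i$. All weights of $V_\xi\cap U_i$ take the same non-zero
  value at $\xi$, so they are affine combinations of $\Sigma_i$. Since
  $\xi$ solves \eqref{eq:NR}, condition (NR') provides an $\eta\in\LT$ with
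  $\alpha(\eta)=1$ for all $\alpha\in\bigcup_i\Sigma_i$, and hence for all
  weights of $V_\xi$. Then $\J^\eta$ is positive definite on $V_\xi$.
\end{proof}

The hypothesis also holds if $\der^2h(0)$ is definite, because then $A=S$
and $\J^\xi=h_S$ on $V_\xi$. In that case, the existence of a relative
equilibrium on each small non-empty momentum level is known and follows by
minimization, see \cite{Montaldi}.

\section{Examples with linearly dependent weights}
In both concrete examples below, $V$ is an irreducible unitary
representation of a connected group, and $h$ is any invariant Hamiltonian
with quadratic part $\frac12\abs x^2$. Then $A=S$ is multiplication by
$\I$, and (GC) and (NR') hold. For $\xi\in\LT$, the space $V_\xi$ is the
sum of the weight spaces with $2\pi\alpha(\xi)=1$.

\begin{example}
  Let $G=\Sp(4)$ be the compact symplectic group of rank $4$, with roots
  $\pm2\epsilon_i$ and $\pm\epsilon_i\pm\epsilon_j$. Let $V$ be the
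  $27$-dimensional irreducible summand of $\Lambda^2\C^8$. Its non-zero
  weights are the $\pm\epsilon_i\pm\epsilon_j$, $i<j$, each with
  multiplicity $1$. Choose $\xi\in\LT$ such that the numbers
  $2\pi\epsilon_i(\xi)$ are $1,1,0,0$. Then
  \begin{equation*}
    G_\xi=\mathrm U(2)\times\Sp(2),\qquad V_\xi\cong\C^2\otimes\C^4 .
  \end{equation*}
  The space $V_\xi$ has eight weights, so Theorem~\ref{thm:som} does not
  apply. It occurs in Kac's list of multiplicity free spaces \cite{Kac}.
  We check this property directly, by means of a point that will also show
  that $M_\xi$ contains new relative equilibria.

  Consider the following weights of $V_\xi$:
  \begin{equation*}
    \alpha_1=\epsilon_1+\epsilon_3,\quad
    \alpha_2=\epsilon_1-\epsilon_4,\quad
    \alpha_3=\epsilon_2-\epsilon_3,\quad
    \alpha_4=\epsilon_2+\epsilon_4 .
  \end{equation*}
  They span a space of dimension $3$. Take $x=x_1+\dots+x_4$ with
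  $x_j\in\C_{\alpha_j}$ such that the numbers $\abs{x_j}^2$ are $6,1,2,3$.
  Up to sign, the only root that is a difference of two of these weights
  is $\epsilon_3+\epsilon_4=\alpha_1-\alpha_2=\alpha_4-\alpha_3$. If $E$
  is a root vector for it, then $\J(x)\in\LT$ iff the sum of Hermitian
  products $\langle Ex_2,x_1\rangle+\langle Ex_3,x_4\rangle$ vanishes. The
  two terms have the same modulus, because
  $\abs{x_1}\abs{x_2}=\abs{x_3}\abs{x_4}$ and the Weyl group element
  $(12)(34)$ exchanges the two pairs of weights. We choose the phase of
  $x_4$ such that they cancel. Then
  \begin{equation*}
    \J(x)=\pi(7\epsilon_1+5\epsilon_2+4\epsilon_3+2\epsilon_4),
  \end{equation*}
  which lies in no Weyl wall. Hence $G_x\subset T$ and $\dim\LG_x=1$.

  Let $y\in V_\xi$ be near $x$, and put $\nu=\J(y)$. Then $\LG_\nu$ is a
  Cartan subalgebra. It contains $\xi$ by Lemma~\ref{lem:linear}(b), so
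  $\LG_y\subset\LG_\nu\subset\LG_\xi$. Moreover $\dim\LG_y\le1$. Since
  $\dim G_\xi=14$ and $\dim_\R V_\xi=16$, the space
  $(\LG_\xi y)^\omega\cap V_\xi$ has dimension at most $3$. It contains
  $\LG_\nu y$, which has dimension at least $3$. So the two spaces agree,
  and $V_\xi$ is multiplicity free. By Theorem~\ref{thm:manifolds},
  $M_\xi$ is a $16$-dimensional manifold of relative equilibria with the
  same $G$-isotropy groups and momenta as $V_\xi\cap U$.

  Suppose that $gx\in V_\eta$ for some $g\in G$ and $\eta\in\LT$. Then
  $x\in V_\zeta$ for $\zeta=\Ad_{g^{-1}}\eta$, and $\zeta\in\LT$ by
  Lemma~\ref{lem:linear}(b). Thus $\alpha_1,\dots,\alpha_4$ are weights of
  $V_\zeta$. As $\zeta$ and $\eta$ are conjugate under the Weyl group, the
  weights of $V_\eta$ are linearly dependent. So $x$ lies outside the
  closed cone formed by the $G$-orbits of the finitely many spaces
  $V_\eta$, $\eta\in\LT$, with linearly independent weights. The map
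  $G\times_{G_\xi}V_\xi\to V$ is an immersion by
  Lemma~\ref{lem:linear}(b), and its domain has dimension $36-14+16=38$.
  For small $r>0$, the point $\Phi(rx)$ therefore lies on a
  $38$-dimensional manifold of relative equilibria that is disjoint from
  the $G$-orbits of all manifolds given by Theorem~\ref{thm:som}.
\end{example}

\begin{example}
  Let $G$ be connected, and let $\xi\in\LT$ lie in no Weyl wall, so that
  $G_\xi=T$. Suppose that $V_\xi$ has $l$ weights, which lie in an open
  half-space and span a subspace $W\subset\LT^*$ of dimension $d$. By
  Lemma~\ref{lem:linear}(b), $\J$ agrees on $V_\xi$ with the momentum map
  of $T$. Let $\mu\in\J(V_\xi)$ be a small regular value of
  $\J\colon V_\xi\to W$ that lies in no Weyl wall. Take $\cK=V_\xi$ and
  $H=\{1\}$ in Theorem~\ref{thm:count}. Then $GZ/G=Z/T$ is a compact
  symplectic orbifold of dimension $2(l-d)$. The $(l-d)$-th power of its
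  symplectic class is non-zero, so the cup-length estimate gives
  $\cat(Z/T)\ge l-d+1$. Hence $M_\xi$ contains relative equilibria with
  momentum $\mu$ from at least $l-d+1$ different $G$-orbits. The case
  $l=d$ is that of Theorem~\ref{thm:som}.

  For a case with $l>d$, let $G=\SU(2)\times\SU(2)$, let $V$ have the
  highest weight $(2,5)$, and choose $\xi$ such that
  $2\pi\alpha(\xi)=k_2-2k_1$ for $\alpha=(k_1,k_2)$. The weights of
  $V_\xi$ are $(-2,-3)$, $(0,1)$ and $(2,5)$. Here $V_\xi$ is not
  multiplicity free, so by Theorem~\ref{thm:manifolds}(b) it need not be
  tangent to a manifold of relative equilibria. Nevertheless, for every
  $h$ as above, $M_\xi$ meets at least two $G$-orbits of relative
  equilibria at each small momentum in the open cone spanned by $(-2,-3)$
  and $(2,5)$ that is not on a coordinate axis.
\end{example}

\end{document}
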